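\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Mloc}{{\rm M}^{\rm loc}}
\newcommand{\Mspl}{{\rm M}^{\rm spl}}
\newcommand{\M}{{\rm M}}
\newcommand{\Aspl}{\mathcal{A}^{\rm spl}_{\mathbf K}}
\newcommand{\Aflat}{\mathcal{A}^{\rm flat}_{\mathbf K}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\uG}{\underline{\mathscr{G}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
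\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sr}{\mathsf{s}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}

\begin{document}
\title{Splitting models at parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define splitting models for tamely ramified reductive groups at arbitrary parahoric level. They are given by a moduli problem over the local model, and we prove that they are flat, normal and Cohen-Macaulay with reduced special fiber. The irreducible components of the special fiber are indexed by cosets in the admissible set. At Iwahori level we obtain a stratification by Bruhat intervals, together with its closure relations. For ramified unitary Shimura varieties, this extends the theorem of Bijakowski, Zachos and Zhao from the $\pi$-modular level to every dimension, signature and parahoric level. We also show that the direct extension of the Pappas-Rapoport construction can have non-reduced special fiber.
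\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The aim of this paper is to construct splitting models of Shimura varieties at arbitrary parahoric level and to control their singularities. Splitting models were introduced by Pappas and Rapoport \cite{PR2}. One enlarges a moduli problem of abelian varieties by a filtration which separates the eigenvalues of a ramified endomorphism.

For unitary groups of signature $(n-s,s)$ at an odd ramified prime, these models have been studied one level at a time. A) For a self-dual lattice, Kr\"amer \cite{Kr} treated $s=1$, Zachos \cite{Za} treated $s=2$, and Bijakowski-Hernandez \cite{BH} treated all signatures. B) For a $\pi$-modular lattice, Zachos-Zhao \cite{ZZ1} added a spin condition and treated $s\le 3$. Bijakowski-Zachos-Zhao \cite{BZZ} then proved, for all $s$, that this model is flat, normal and Cohen-Macaulay with reduced special fiber. C) For the other vertex lattices, the results of \cite{Ri}, \cite{ZZ2} and \cite{HLS} concern $s=1$. The recent work \cite{YZZ} uses splitting models at maximal parahoric level for PEL groups without ramified unitary factors.

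Several different definitions occur in these works, and \cite{BZZ} points to the lack of a group-theoretic one. We give such a definition and prove the analogue of the main theorem of \cite{BZZ} for it.

\subsection{}\label{intro2}
We first describe the unitary case. Let $K$ be an imaginary quadratic field and let $p$ be an odd prime which ramifies in $K$. Put $K_1=K\otimes\mathbb Q_p$ and choose a uniformizer $\pi$ with $\pi^2\in\mathbb Q_p$. Let $G$ be the similitude group of a hermitian space over $K$ of dimension $n\ge3$ and signature $(n-s,s)$. Assume that the space has a basis over $K_1$ with $\phi(e_i,e_{n+1-j})=\delta_{ij}$. Put
\[
\Lambda_i={\rm span}_{O_{K_1}}\{\pi^{-1}e_1,\dots,\pi^{-1}e_i,e_{i+1},\dots,e_n\},\qquad \Lambda_{i-n}=\pi\Lambda_i .
\]
Let $I\subset\{0,\dots,\lfloor n/2\rfloor\}$ be non-empty. If $n=2m$ and $m-1\in I$, we require $m\in I$. Let $P_I$ be the stabilizer of the $\Lambda_i$, $i\in I$, and let $\scrG_I$ be the corresponding smooth group scheme. Up to conjugacy, the neutral components of the $\scrG_I$ are all the parahoric group schemes \cite[\S1.2]{PR}.

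For $\mathbf K=K^pP_I$ with $K^p$ sufficiently small, let $\Aflat$ be the flat closure of the Shimura variety in the Rapoport-Zink moduli scheme of chains of abelian schemes. It has a smooth morphism to $[\scrG_I\backslash\Mloc]$, where $\Mloc$ is the local model \cite[\S1]{PR}.

Choose $\kappa\in I$, and define a field $L$ and an $O_L$-lattice $\Lambda$ by
\[
\begin{array}{lll}
L=K_1,&\Lambda=\Lambda_\kappa,&\text{if }\kappa\in\{0,n/2\},\\
L=K_1(\sqrt\pi),\quad&\Lambda=(\Lambda_{-\kappa}\otimes O_L)+\sqrt\pi\,(\Lambda_\kappa\otimes O_L),\quad&\text{otherwise.}
\end{array}
\]
Since $\scrG_I$ acts on $\Lambda$, we get a vector bundle $\mathcal H$ of rank $n$ on $\Aflat\otimes O_L$. In the first case it is the kernel of $\iota(\pi)-\pi$ on the de Rham homology of the $\kappa$-th abelian scheme. Let $\Aspl$ classify a point of $\Aflat\otimes O_L$ together with a subbundle $\calG\subset\mathcal H$ of rank $s$ which satisfies the \emph{Cartan condition} of Definition \ref{def}. Like the spin condition, this asks that a line formed from determinants lie in a prescribed lattice.

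\subsection{}
Our main result in the unitary case is the following.

\begin{Theorem}\label{thmA}
For all $n$, $s$, $I$, $\kappa$ and $K^p$ as above, $\Aspl$ is a flat $O_L$-scheme with generic fiber ${\rm Sh}_{\mathbf K}(G,X)\otimes L$. It fits in a local model diagram
\[
\Aspl\ \xleftarrow{\ \psi_1\ }\ \widetilde{\mathcal A}^{\rm spl}_{\mathbf K}\ \xrightarrow{\ \psi_2\ }\ \Mspl
\]
with the following properties.
\begin{itemize}
\item[a)] $\psi_1$ is a $\scrG_I$-torsor.
\item[b)] $\psi_2$ is smooth and $\scrG_I$-equivariant.
\item[c)] $\Aspl$ is normal and Cohen-Macaulay, with geometrically reduced special fiber.
\end{itemize}
\end{Theorem}

For $I=\{n/2\}$ this is the model of \cite{BZZ}, and for $I=\{0\}$ it is the model of \cite{BH}. No extension of $K_1$ is needed when $I$ contains $0$ or $n/2$, for example at Iwahori level.

Theorem \ref{thmA} is a special case of a result on reductive groups. Let $G$ be a connected reductive group over a $p$-adic field $F$, for any prime $p$. As in \cite{PZ}, assume that $G$ splits over a tame extension and that $p\nmid|\pi_1(G_{\rm der})|$. Let $\mu$ be a minuscule cocharacter with reflex field $E$. Let $\ff$ be a facet of the building, $\scrG$ its parahoric group scheme, and $\Mloc$ the Pappas-Zhu local model, of relative dimension $d$.

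Choose a rational point $x$ in the closure $\bar\ff$. Choose a finite extension $L/E$ over which $G$ splits and $x$ becomes hyperspecial. The reductive $O_L$-model of $G$ attached to $x$ has a flag scheme $Y$ of type $\mu$. The Cartan condition defines a closed subscheme $\Mspl\subset Y\times_{O_L}\Mloc_{O_L}$.

\begin{Theorem}\label{thmB}
The scheme $\Mspl$ is flat over $O_L$, and it is the closure of the diagonal of the generic fiber. It is normal and Cohen-Macaulay, and its special fiber is geometrically reduced.
\end{Theorem}

Let $\widetilde W$ be the Iwahori-Weyl group over $\breve F$. Let $W_x$ and $W_\ff$ be the finite reflection groups attached to $x$ and $\ff$, and let $\Adm\subset\widetilde W/W_\ff$ be the $\mu$-admissible set.

\begin{Proposition}\label{propC}
a) The irreducible components of the geometric special fiber of $\Mspl$ correspond bijectively to the $W_x$-orbits in $\widetilde W/W_\ff$ which meet $\Adm$.

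b) Suppose that $\ff$ is an alcove and $x\in\ff$. Then the geometric special fiber has a stratification by subschemes $X_{v,w}$, indexed by the pairs $v\le w$ in $\Adm$. Each $X_{v,w}$ is smooth and irreducible of dimension $d-\ell(w)+\ell(v)$, and
\[
\overline{X_{v,w}}=\coprod_{v'\le v\le w\le w'}X_{v',w'} .
\]
\end{Proposition}

Thus the poset of pairs $h\le l$ in \cite{BH} and \cite{BZZ} becomes a poset of Bruhat intervals.

One could instead follow \cite{PR2} literally and add a subspace for every lattice of the chain. The theorem of \cite{BZZ} does not extend in this way.

\begin{Proposition}\label{propD}
For $n=3$, $s=1$ and $I=\{0,1\}$, the flat closure of the Pappas-Rapoport splitting model over $O_{K_1}$ has non-reduced special fiber.
\end{Proposition}

Our results have two limitations. First, the Cartan condition is imposed over the flat local model, and it is less elementary than the conditions which suffice in \cite{BH} and \cite{BZZ}. Second, for $\kappa\notin\{0,n/2\}$ our model differs from those of \cite{ZZ2} and \cite{HLS}, and we prove nothing about those models in higher signature.

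The proof uses no affine charts. Loop rotation exhibits $\Mspl$ as a degeneration of the diagonal of $Y$. We show that its special fiber degenerates further to
\[
\bigcup_{w\in\Adm}Y^w\times X_w .
\]
Here $X_w$ is an affine Schubert variety, and $Y^w$ is the preimage of a closed Birkhoff stratum under a smooth map from $Y$ to a stack of bundles on $\bP^1$.

This is modelled on the degeneration of the diagonal of a finite flag variety due to Brion-Polo \cite{BP}, Brion \cite{Br} and Brion-Lakshmibai \cite{BL}. The comparison of Euler characteristics comes from these works as well. Loop rotation on global Schubert varieties was used by Zhu \cite{Zh}. For split groups, the stratification of $Y$ by projected Richardson varieties \cite{KLS} was related to the admissible set by He-Lam \cite{HL}.

\section{Splitting models}

\subsection{Local models and variants}
We keep the notation of Theorem \ref{thmB}. Let $\mathscr H$ be the reductive model attached to $x$. The parahoric subgroup of $G(\breve F)$ fixes $x$. By \cite[1.7.6]{BT} there is therefore a homomorphism $\scrG_{O_L}\to\mathscr H$, and so $\scrG$ acts on $Y$. The schemes $Y$ and $\Mloc_{O_L}$ have the same generic fiber.

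The local model is a closed subscheme of a fiber of the ind-projective Grassmannian $\Gr\to\bA^1$ of \cite[\S6]{PZ}. Fix a relatively ample line bundle $\calL$ on $\Gr$. Its restriction to the generic fiber of $\Mloc_{O_L}$ extends to a line bundle $\calL_Y$ on $Y$. The modules
\[
\bV=H^0(\Mloc_{O_L},\calL)^\vee,\qquad \bV'=H^0(Y,\calL_Y)^\vee
\]
are lattices in the same irreducible representation $V_\lambda$ of $G_{{\rm sc},L}$. Let $V_{2\lambda}\subset V_\lambda\otimes V_\lambda$ be the Cartan component, and put $\bV''=(\bV'\otimes\bV)\cap V_{2\lambda}$.

\begin{Definition}\label{def}
The \emph{splitting model} $\Mspl$ sends an $O_L$-scheme $S$ to the set of pairs $(y,z)\in Y(S)\times\Mloc(S)$ which satisfy the following condition.

(Cartan condition) The canonical map
$y^*\calL_Y^{-1}\otimes z^*\calL^{-1}\to(\bV'\otimes\bV)\otimes\calO_S$
factors through $\bV''\otimes\calO_S$.
\end{Definition}

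Let $\M\subset Y\times\Mloc_{O_L}$ be the schematic closure of the diagonal of the generic fiber, and let $\calI_\M$ be its ideal. The annihilator of $\bV''$ consists of the sections of $\calL_Y\boxtimes\calL$ which vanish on that diagonal. Hence
\begin{equation}\label{zero}
\Mspl\ \text{ is the zero scheme of }\ H^0\big(\calI_\M\otimes(\calL_Y\boxtimes\calL)\big).
\end{equation}
We study $\M$ in \S\ref{red} and prove $\Mspl=\M$ in \S\ref{flat}. In particular $\Mspl$ does not depend on $\calL$.

\subsection{Unitary Shimura varieties}
We deduce Theorem \ref{thmA} from Theorem \ref{thmB}. The local model of \S\ref{intro2} is a Pappas-Zhu local model by \cite[\S8.2]{PZ}. Its points are families of subbundles $\calF_i\subset\Lambda_i\otimes_{\mathbb Z_p}\calO_S$. For $\calL$ we take the determinant line bundle of the lattice chain, which restricts to $\bigotimes_{i\in I}\det\calF_i^{-1}$.

Let $x$ be the midpoint of $\Lambda_{-\kappa}$ and $\Lambda_\kappa$ in the building of ${\rm PGL}_n(K_1)$. This is the point of the building of $G$ attached to $\Lambda_\kappa$, and over $L$ it is the vertex $\Lambda$. So $Y=\Gr(s,\Lambda)$, and the line in the Cartan condition is
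\[
(\wedge^s\calG)^{\otimes2|I|}\otimes\bigotimes_{i\in I}\wedge^n\calF_i .
\]
The group $\scrG_I$ acts on both factors of $Y\times\Mloc_{O_L}$ and preserves $\Mspl$. By definition,
\[
\Aspl=(\Aflat\otimes O_L)\times_{[\scrG_I\backslash\Mloc_{O_L}]}[\scrG_I\backslash\Mspl].
\]
This is a closed subscheme of the Grassmann bundle of $\mathcal H$, and it is smooth over $[\scrG_I\backslash\Mspl]$. Theorem \ref{thmA} follows. The same construction applies to any integral model with a local model diagram, such as those of Hodge type in \cite{KP}.

The models of \cite{BZZ} and \cite{BH} are closed subschemes of the product of $Y$ with the naive local model, and their generic fiber is the diagonal. They are flat by these references, so they coincide with $\Mspl$.

\subsection{Loop rotation}\label{rot}
The formation of $\M$ and $\Mspl$ commutes with flat base change, and the assertions of Theorem \ref{thmB} descend along faithfully flat maps. We may therefore pass to $\breve F$ and enlarge $L$. Write $O=O_L$, with algebraically closed residue field $k$. Let $\varpi$ be the uniformizer of $F$ used in \cite{PZ}.

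We recall the construction of \cite[\S\S3--4]{PZ}. There is a split group $H$ with a pinned automorphism $\gamma$ of order $e$ prime to $p$, such that $G$ is the specialization at $u=\varpi$ of
\[
\underline G=\big({\rm Res}_{O[u^{\pm1/e}]/O[u^{\pm1}]}H\big)^\gamma .
\]
Let $T$ be the neutral component of the $\gamma$-invariants of the maximal torus of $H$. We may assume that $\ff$ lies in the closure of an alcove $\fa$ of the apartment of $T$. Each affine root $\alpha=a+j$ has a root group $U_\alpha\simeq\mathbb G_a$ in $\underline G(k[u^{\pm1}])$, with Lie algebra in $({\rm Lie}\,H)_a\,u^j$. We call $\alpha$ positive if it is positive on $\fa$.

For each facet $\ff'\subset\bar\fa$, the group $\underline G$ extends to a smooth affine group scheme $\uG_{\ff'}$ over $O[u]$ with connected fibers. Over $k[[u]]$ and over $L[[u]]$ it is the parahoric group scheme given by the roots with $\alpha|_{\ff'}\ge0$ \cite[Theorem 4.1, Corollary 4.2]{PZ}. The same construction gives $\uG^-_{\ff'}$ over $O[u^{-1}]$, for the roots with $\alpha|_{\ff'}\le0$. Put
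\[
\sI=\uG_\fa(k[[u]]),\qquad \sI^-=\uG^-_\fa(k[u^{-1}]),\qquad U=\langle U_\alpha:\alpha>0\rangle\subset\sI .
\]

From now on $x$ may be any rational point of $\bar\fa$; the definition of $\M$ still makes sense. Choose $N$ divisible by $e$ such that $Nx$ is a cocharacter of $T$, and put $t=u^{1/N}$. Conjugation by $(Nx)(t)$ gives an isomorphism
\[
\epsilon_x:\underline G\otimes O[t^{\pm1}]\xrightarrow{\ \sim\ }H\otimes O[t^{\pm1}].
\]
Define an action $\rho_x$ of $\mathbb G_m$ on $\underline G$, covering $u\mapsto\tau^Nu$, by the following rule on sections:
\[
\epsilon_x(\rho_x(\tau)g)(t)=\epsilon_x(g)(t/\tau).
\]
It is loop rotation combined with conjugation by $T$, and it acts on $U_\alpha$ by $\tau^{-N\alpha(x)}$.

The action $\rho_x$ extends to all $\uG_{\ff'}$ and $\uG_{\ff'}^-$. If $x\in\bar\ff'$, then $\epsilon_x$ extends to homomorphisms $\uG_{\ff'}\otimes O[t]\to H$ and $\uG^-_{\ff'}\otimes O[t^{-1}]\to H$. Indeed, over $L[[u]]$ and $L[[u^{-1}]]$ this follows from \cite[1.7.6]{BT}. The maps are then defined outside codimension two on a normal scheme, and their targets are affine.

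The fiber $\Gr_c$ of $\Gr$ classifies $\uG_\ff$-torsors on $\bA^1$ with a trivialization away from $u=c$. The map $\rho_x(\tau)$ sends $\Gr_c$ to $\Gr_{\tau^Nc}$. Using the root $u^{1/e}=1$, we identify $\Gr_1$ with the affine Grassmannian of $H$.

Enlarge $L$ so that it contains $\tau_0=\varpi^{1/N}$. At $t=\tau_0$, the map $\epsilon_x$ identifies $\mathscr H$ with $H_O$. It therefore identifies $Y$ with the minuscule Schubert variety of type $\mu$ in $\Gr_1$. By the definition of $\rho_x$, the isomorphism $\rho_x(\tau_0):Y_L\to\Mloc_L$ is equivariant. Hence
\begin{equation}\label{graph}
\M\ \text{ is the closure of the graph of }\ \rho_x(\tau_0).
\end{equation}
Since the Picard scheme of $Y$ is discrete, $\calL_Y$ is the restriction of $\calL$ to $Y\subset\Gr_1$. The positive loop group of $\uG_\fa$ is flat over $O$, so it preserves $\M$. Thus the special fiber
\[
Z=\M\otimes k
\]
is stable under $\sI$, where $g\in\sI$ acts on $Y_k$ through $\epsilon_x(g)(0)$.

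\subsection{Schubert varieties}
Put $\Fl=\Gr_0\otimes k$. Let $\sW$ be the set of minimal length representatives of $\widetilde W/W_\ff$. Each $w$ has a standard representative $\dot w\in\underline G(O[u^{\pm1}])$, and $\rho_x(\tau)\dot w\in\dot wT$. For $w\in\sW$, let $C_w=Uw\simeq\bA^{\ell(w)}$ be the Schubert cell in $\Fl$ and let $X_w$ be its closure. Let $\calJ_w\subset\calO_{X_w}$ be the ideal of the reduced boundary $\partial X_w$. We use two known results.

\begin{itemize}
\item[(S1)] The scheme $\Mloc_k$ is the reduced union of the $X_w$ with $w\in\Adm$, and $\Mloc_O$ is normal \cite[Theorem 9.1, Proposition 9.2, Theorem 9.3]{PZ}.
\item[(S2)] Each $X_w$ is normal and Cohen-Macaulay, and its Demazure resolutions $f$ satisfy $Rf_*\calO=\calO$. It is Frobenius split compatibly with its Schubert subvarieties \cite[Theorem 8.4, \S9]{PR3}; see also \cite[\S4]{FHLR}.
\end{itemize}
In particular, intersections of finite unions of Schubert varieties are reduced.

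\begin{Lemma}\label{JCM}
The sheaf $\calJ_w$ is Cohen-Macaulay of dimension $\ell(w)$.
\end{Lemma}
\begin{proof}
The group $\sI$ acts on $X_w$ through a connected solvable algebraic group. Linearize a large power $\calL^j$, and take an eigenvector in $H^0(\calJ_w\otimes\calL^j)$. Its divisor $D$ has support $\partial X_w$. For large $i$, the Frobenius map $\calJ_w\to F^i_*\calJ_w$ factors through $F^i_*\calO(-D)$. This map is split by (S2). So $\calJ_w$ is a direct summand of the Cohen-Macaulay sheaf $F^i_*\calO(-D)$.
\end{proof}

\section{Closure relations}

\subsection{Bundles on the projective line}
Glue $\uG_\ff$ and $\uG^-_{\ff'}$ to a group scheme on $\bP^1_O$, and let $\Bun(\ff,\ff')$ be the stack of its torsors; compare \cite[\S1]{HNY}. It is algebraic by \cite{HR}, and it is smooth over $O$ because $H^2$ vanishes on a curve. Put $\Bun=\Bun(\ff,\fa)$.

Gluing with the trivial torsor gives a $\rho_x$-equivariant map $b:\Gr\to\Bun(\ff,\ff')$. Two points of $\Fl(k)$ have isomorphic images in $\Bun$ if and only if they lie in the same $\sI^-$-orbit. Let $K_x$ be the group generated by $T(k)$ and the $U_\alpha$ with $\alpha(x)=0$.

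\begin{Lemma}\label{limit}
Let $x\in\bar\ff'$, let $R$ be an $O$-algebra, and let $z\in\Gr_c(R)$ with $c\in\{0,1\}$. Suppose that $b(z)\simeq b(\dot w)$ in $\Bun(\ff,\ff')(R)$. Then $\tau\mapsto\rho_x(\tau)z$ extends to a morphism $\bA^1_R\to\Gr$.

If $R=k$, its value at $0$ lies in $K_xw$. If also $\ff'=\fa$, this value lies in $\sI^-w$ as well.
\end{Lemma}
\begin{proof}
The isomorphism gives a section $g$ of $\uG^-_{\ff'}$ over $\bP^1_R\setminus\{0,c\}$ such that $z$ is the trivial torsor with the trivialization $g\dot w$. We have
\[
\epsilon_x(g)\in H\big(R[t^{-1},(1-ct^{-N})^{-1}]\big).
\]
So $\epsilon_x(g)(t/\tau)$ involves no negative power of $\tau$. Hence $(\rho_x(\tau)g)\dot w$ is a section of $\uG_\ff$ on the open set $\{u\ne c\tau^N,\ u\neq0\}$ of ${\rm Spec}\,R[\tau,u]$. It is also a section on $\{u\ne c\tau^N,\ \tau\ne0\}$, where it represents $\rho_x(\tau)z$. These two sets cover $\{u\ne c\tau^N\}$, which gives the extension.

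The value at $0$ is $g_0w$, where $g_0=\epsilon_x^{-1}(\epsilon_x(g)(\infty))$. Over $k$, the image in $H$ of the fiber of $\uG^-_{\ff'}$ at $\infty$ is generated by $T$ and by the $\epsilon_x(U_\alpha)$ with $\alpha|_{\ff'}\le0$ and $\alpha(x)=0$. The last two assertions follow.
\end{proof}

Fix a rational point $x'$ of the open alcove $\fa$, and put $\rho'=\rho_{x'}$. Then $K_{x'}=T(k)$, so
\begin{equation}\label{lims}
\lim_{\tau\to0}\rho'(\tau)z=w\quad(z\in\sI^-w),\qquad \lim_{\tau\to0}\rho'(\tau)^{-1}g=1\quad(g\in U).
\end{equation}

Suppose for a moment that $\ff=\fa$. For a simple reflection $\sr$, let $q_\sr$ be the $\bP^1$-bundle which enlarges the level at $0$ to the parahoric of $\sr$. We use this notation on both $\Fl$ and $\Bun$; the first bundle is the pullback of the second. For a word $\underline v=\omega\sr_1\cdots\sr_l$ with $\ell(\omega)=0$, the Demazure variety is
\[
\widetilde X_{\underline v}=\{(z_0=\omega,z_1,\dots,z_l):\ q_{\sr_i}(z_{i-1})=q_{\sr_i}(z_i)\}.
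\]
We map it to $\Bun$ by $b(z_l)$. Composing with the smooth map which changes the level, we get a map to $\Bun$ for every $\ff$.

\begin{Lemma}\label{smooth}
The maps $Y\to\Bun$ and $\widetilde X_{\underline v}\to\Bun_k$ are smooth.
\end{Lemma}
\begin{proof}
Over $k$ we have ${\rm Lie}\,\underline G={\rm Lie}\,\uG_\fa+{\rm Lie}\,\uG_\fa^-$. So the adjoint bundles of the trivial torsor and of the $b(\omega)$ have no $H^1$. Therefore the trivial torsor gives a smooth map ${\rm Spec}\,O\to\Bun$, and each $b(\omega):{\rm Spec}\,k\to\Bun_k$ is smooth.

Consider the Hecke stack of modifications of type $\mu$ at $u=1$. Since $\mu$ is minuscule, both of its projections to $\Bun$ are smooth. The scheme $Y$ is the fiber of the first projection over the trivial torsor. So $Y$ is smooth over the Hecke stack, and hence over $\Bun$ by the second projection.

For the Demazure varieties we may take $\ff=\fa$. The map $\widetilde X_{\underline v\sr}\to\Bun_k$ is the base change along $q_\sr$ of the composite of $\widetilde X_{\underline v}\to\Bun_k$ with $q_\sr$. It is smooth by induction.
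\end{proof}

It follows that the image $\calB$ of $\Fl$ in $\Bun_k$ is open, and it is $\rho'$-stable. For $y\in Y(k)$, the curve $\rho'(\tau)y$ has a limit in $\Fl$ at $\tau=0$, by properness. Hence $b(Y_k)\subset\calB$.

\subsection{Birkhoff strata}
For $w\in\sW$, let $\calB^w\subset\calB$ be the reduced closure of $b(w)$. The next statement is the analogue of known facts about opposite Schubert varieties. We prove it because we need it for twisted groups in characteristic $p$. The induction in (b) follows Seshadri's method, as in \cite[\S2]{Br2} and \cite{KS}.

\begin{Proposition}\label{birk}
a) Every point of $\calB(k)$ is isomorphic to $b(w)$ for a unique $w\in\sW$. The substack $\calB^w$ has codimension $\ell(w)$, and it contains $b(v)$ if and only if $w\le v$.

b) Each $\calB^w$ is normal and Cohen-Macaulay.

c) Every finite union of Schubert varieties is flat over $\calB$. The scheme $X_v^w=X_v\times_\calB\calB^w$ is reduced. It is empty unless $w\le v$, and in that case $\chi(X_v^w,\calO)=1$.
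\end{Proposition}
\begin{proof}
Assume first that $\ff=\fa$.

a) Uniqueness follows from (\ref{lims}). Suppose that $w\sr<w$. The root $w\alpha_\sr$ is negative, so its root group lies in $\sI^-$. This group acts transitively on the complement of $w$ in the $q_\sr$-fiber of $\Fl$ through $w$. So $b$ sends this complement to $b(w\sr)$. Existence follows by induction along Demazure varieties. We also obtain, for all $w$ and $\sr$,
\begin{equation}\label{sat}
q_\sr^{-1}q_\sr(\calB^w)=\calB^{\min(w,w\sr)} .
\end{equation}

If $z\in C_v\cap\sI^-w$, then $w\in X_v$ by (\ref{lims}), so $w\le v$. If moreover $v=w$, the $\rho'$-orbit map of $z$ extends to $\bP^1\to C_w$, so $z=w$. The map $C_v\to\calB$ is smooth by Lemma \ref{smooth}. Hence the preimage of $\calB^w$ in $C_v$ is the reduced closure of $C_v\cap\sI^-w$. Thus $b(v)\in\calB^w$ implies $w\le v$, and
\begin{equation}\label{transv}
C_w\times_\calB\calB^w\ \text{ is the reduced point }w .
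\end{equation}
This gives the codimension.

For the converse, let $w\le v$ and induct on $\ell(v)$. Choose $\sr$ with $v\sr<v$. Then $\min(w,w\sr)\le v\sr$. By induction and (\ref{sat}), $\calB^w$ contains $b(v)$ or $b(v\sr)$. Since $b(v)$ is a specialization of $b(v\sr)$, it contains $b(v)$.

b) We induct on $\ell(w)$. If $\ell(w)=0$, then $\calB^w$ is a connected component of the smooth stack $\calB$. Whenever $w\sr<w$, consider
\[
f:\calB^w\longrightarrow\mathcal S=q_\sr(\calB^w).
\]
The target is normal and Cohen-Macaulay, by (\ref{sat}) and induction. The $q_\sr$-fiber through $w$ lies in $C_w\cup\{w\sr\}$, so $f$ is birational by (\ref{transv}). Since $\calB^w$ is closed in a $\bP^1$-bundle over $\mathcal S$, we get
\begin{equation}\label{push}
Rf_*\calO_{\calB^w}=\calO_{\mathcal S}.
\end{equation}

Let $\mathcal Z\subset\calB^w$ be the closed locus where $\calB^w$ fails to be normal or fails to be Cohen-Macaulay. Suppose that it is non-empty. Choose $b(v)\in\mathcal Z$ with $\ell(v)$ minimal, and choose $\sr$ with $v\sr<v$. If $w\sr>w$, then $\mathcal Z$ is a union of $q_\sr$-fibers by (\ref{sat}). It then contains $b(v\sr)$, which contradicts minimality. So $w\sr<w$.

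By minimality, $\mathcal Z$ meets the fiber through $b(v)$ in one point. Pass to a smooth chart of $\mathcal S$ around $f(b(v))$ over which $\mathcal Z$ is finite. There, a coherent sheaf $\mathcal Q$ supported on $\mathcal Z$ vanishes as soon as $f_*\mathcal Q=0$.

First let $\mathcal Q$ be the cokernel of $\calO\to\nu_*\calO$, where $\nu$ is the normalization of $\calB^w$. Since $\mathcal S$ is normal, $f_*\nu_*\calO=\calO_{\mathcal S}$. So $f_*\mathcal Q=0$ by (\ref{push}), and $\calB^w$ is normal over the chart.

Next let $\omega^\bullet$ be the dualizing complex of $\calB^w$, placed in degrees $\ge0$. Duality and (\ref{push}) give $Rf_*\omega^\bullet=\omega_{\mathcal S}$. The spectral sequence of the $R^if_*\mathcal H^j(\omega^\bullet)$ degenerates, because $i\le1$. So $f_*\mathcal H^j(\omega^\bullet)=0$ for $j>0$. These sheaves are supported on $\mathcal Z$, so they vanish. Thus $\mathcal Z$ is empty over the chart, a contradiction.

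Now let $\ff$ be arbitrary. The map from level $\fa$ to level $\ff$ is smooth and proper, and uniqueness in (a) again follows from (\ref{lims}). For $w\in\sW$, the preimage of $\calB^w$ is therefore the stratum closure with the same index at level $\fa$. This gives (a) and (b) in general.

c) Let $f:\widetilde X_{\underline v}\to X_v$ be a Demazure resolution. For a coherent sheaf $\mathcal Q$ on a smooth chart of $\calB$, (S2) and Lemma \ref{smooth} give
\[
\mathbf Lb^*\mathcal Q=Rf_*(bf)^*\mathcal Q .
\]
The right side has no cohomology in negative degrees, so $X_v$ is flat over $\calB$. Flatness of unions follows by induction from the sequences $0\to\calO_{A\cup A'}\to\calO_A\oplus\calO_{A'}\to\calO_{A\cap A'}\to0$.

Taking $\mathcal Q=\calO_{\calB^w}$ shows that $X_v^w$ is reduced, and that its Euler characteristic can be computed on $\widetilde X_{\underline v}$. At level $\fa$, (\ref{sat}) and (\ref{push}) give
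\[
q_\sr^*Rq_{\sr*}\calO_{\calB^w}=\calO_{\calB^{\min(w,w\sr)}} .
\]
If $v\sr<v$, then $w\le v$ if and only if $\min(w,w\sr)\le v\sr$. The formula for $\chi$ follows by flat base change and induction on $\ell(v)$.
\end{proof}

\section{Reducedness and flatness of $\Mspl$}

\subsection{A degeneration of the special fiber}\label{red}
Put $Y^w=Y_k\times_\calB\calB^w$, and let $Y_w\subset Y^w$ be the locus where the bundle is isomorphic to $b(w)$. Let $\mathsf A$ be the set of $w\in\sW$ with $Y^w\neq\emptyset$.

By Lemma \ref{smooth} and Proposition \ref{birk}, the set $\mathsf A$ is a finite lower set for the Bruhat order. For $w\in\mathsf A$, the scheme $Y^w$ is normal and Cohen-Macaulay of pure dimension $d-\ell(w)$, and $Y_w$ is a smooth dense open subset. Define the reduced scheme
\[
Z_0=\bigcup_{w\in\mathsf A}Y^w\times X_w\ \subset\ Y_k\times X_{\mathsf A},\qquad X_{\mathsf A}=\bigcup_{w\in\mathsf A}X_w .
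\]

\begin{Lemma}\label{filt}
The sheaf $\calO_{Z_0}$ has a filtration with quotients $\calO_{Y^w}\boxtimes\calJ_w$, $w\in\mathsf A$. The ideal of $Z_0$ in $Y_k\times X_{\mathsf A}$ has a filtration with quotients $\calI_{Y^w}\boxtimes\calJ_w$. The scheme $Z_0$ is Cohen-Macaulay of pure dimension $d$.
\end{Lemma}
\begin{proof}
Add the pieces $Y^w\times X_w$ one at a time, in order of increasing length. The union of the earlier Schubert varieties meets $X_w$ in the reduced scheme $\partial X_w$. So the union of the earlier pieces meets $Y^w\times X_w$ in a subscheme of $Y^w\times\partial X_w$. This subscheme is all of $Y^w\times\partial X_w$, because $Y^w\subset Y^v$ for $v<w$. This gives the first filtration.

It is a quotient of the analogous filtration of $\calO_{Y_k\times X_{\mathsf A}}$, whose pieces are $\calO_{Y_k}\boxtimes\calJ_w$. Taking kernels gives the second filtration. Finally, each $\calO_{Y^w}\boxtimes\calJ_w$ is Cohen-Macaulay of dimension $d$ by Lemma \ref{JCM}.
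\end{proof}

\begin{Lemma}\label{euler}
For every line bundle $\calN$ on $Y_k$ and every integer $j$,
\[
\chi(Z_0,\calN\boxtimes\calL^j)=\chi(Y_k,\calN\otimes\calL_Y^j).
\]
\end{Lemma}
\begin{proof}
The closure of $\{(y,\rho'(\tau)y,\tau)\}$ in $Y_k\times\Gr_k\times\bA^1_k$ is proper and flat over $\bA^1_k$. Let $Z'$ be its fiber at $0$, with projection $q:Z'\to\Fl$. A finite union of Schubert varieties is paved by affine spaces. So, in the Grothendieck group of coherent sheaves on a large such union, we can write
\[
[Rq_*\calN]=\sum_vc_v[\calJ_v].
\]
Let $\mathcal P$ be $\calL^j$ or $\mathbf Lb^*\calO_{\calB^w}$. The latter is perfect because $\calB$ is smooth. Comparing the fibers at $1$ and $0$ gives
\begin{equation}\label{const}
\chi(Y_k,\calN\otimes\mathcal P)=\sum_vc_v\,\chi(\calJ_v\otimes^{\mathbf L}\mathcal P).
\end{equation}
We have $[\calO_{X_v}]=\sum_{v'\le v}[\calJ_{v'}]$. Hence Proposition \ref{birk}(c) gives
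\[
\chi(\calJ_v\otimes^{\mathbf L}\mathbf Lb^*\calO_{\calB^w})=\delta_{v,w}.
\]
So (\ref{const}) yields $c_w=\chi(Y^w,\calN)$. Now take $\mathcal P=\calL^j$ in (\ref{const}) and apply Lemma \ref{filt}.
\end{proof}

For $\sigma\ne0$ put $Z_\sigma=(1\times\rho'(\sigma))Z\subset Y_k\times\Mloc_k$.

\begin{Theorem}\label{degen}
We have $\mathsf A=\Adm$, and the flat limit of $Z_\sigma$ as $\sigma\to0$ is $Z_0$. The scheme $\M$ is normal and Cohen-Macaulay, and $Z$ is reduced.
\end{Theorem}
\begin{proof}
Let $y\in Y_w(k)$, and put $z_y=\lim_{\tau\to0}\rho_x(\tau)y$. By Lemma \ref{limit}, $z_y\in\sI^-w$. We claim that $(y,z_y)\in Z$.

By Lemma \ref{smooth}, the fiber of $Y\to\Bun$ over the $O$-point $b(\dot w)$ is smooth over $O$. So $y$ lifts to $\tilde y\in Y(O)$ with $b(\tilde y)\simeq b(\dot w)$. By Lemma \ref{limit}, $\rho_x(\tau)\tilde y$ extends over $\bA^1_O$. Setting $\tau=\tau_0$ and using (\ref{graph}), we get an $O$-point of $\M$ which reduces to $(y,z_y)$. This proves the claim.

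Let $g\in U$, and put $g_\sigma=\rho'(\sigma)^{-1}g$. Since $Z$ is $\sI$-stable, $Z_\sigma$ contains the point
\begin{equation}\label{curve}
\big(\epsilon_x(g_\sigma)(0)\,y,\ \ g\cdot\rho'(\sigma)z_y\big).
\end{equation}
By (\ref{lims}), this point tends to $(y,gw)$ as $\sigma\to0$. So the flat limit contains $Y_w\times C_w$ for every $w\in\mathsf A$, and hence it contains $Z_0$.

Since $\M$ is flat over $O$, the Hilbert polynomial of $Z$ for $\calL_Y\boxtimes\calL$ is $j\mapsto\chi(Y_k,\calL_Y^{2j})$. The flat limit has the same Hilbert polynomial, and so does $Z_0$ by Lemma \ref{euler}. Therefore the flat limit equals $Z_0$. Each $Z_\sigma$ surjects onto $\Mloc_k$, so $Z_0$ does too. By (S1), $\mathsf A=\Adm$.

The scheme $Z_0$ is reduced and Cohen-Macaulay. Both properties of geometric fibers are open in a proper flat family, so they hold for $Z\simeq Z_\sigma$. Thus $\M$ is Cohen-Macaulay. Its generic fiber is smooth and its special fiber is reduced, so it is regular in codimension one. Hence it is normal.
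\end{proof}

\subsection{Flatness}\label{flat}
Call a coherent sheaf on a proper scheme \emph{good} if it is globally generated and has no higher cohomology. An extension of good sheaves is good. In a flat family of sheaves on a proper family of schemes, being good is an open condition.

The next proof adapts Ramanathan's argument on the equations of Schubert varieties \cite{Ra}. For the splitting, compare \cite{KuS}.

\begin{Lemma}\label{good}
The sheaves $\calJ_v\otimes\calL$ on $X_v$ and $b^*\calI_{\calB^w}\otimes\calL$ on $\Mloc_k$ are good.
\end{Lemma}
\begin{proof}
\emph{Step 1: a splitting.} Work at level $\fa$. Let $\underline v=\omega\sr_1\cdots\sr_l$ be any word, and let $D_i\subset\widetilde X_{\underline v}$ be the divisor $z_{i-1}=z_i$. The divisor $\Theta=\sum_{\ell(w)=1}\calB^w$ has degree one on all fibers of each $q_\sr$. Indeed, the degree is locally constant, and (\ref{transv}) computes it on the fibers through the points of length zero.

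So the relative anticanonical class of $\widetilde X_{\underline v}\to\widetilde X_{\omega\sr_1\cdots\sr_{l-1}}$ is $D_l+z_l^*\Theta-z_{l-1}^*\Theta$. To check this, restrict both classes to a fiber and to the section $D_l$. By induction,
\[
-K_{\widetilde X_{\underline v}}\sim D_1+\dots+D_l+z_l^*\Theta .
\]
The $D_i$ meet transversally in a single point, which does not lie on $z_l^*\Theta$. By \cite[1.3.11, 1.4.10]{BK}, $\widetilde X_{\underline v}$ is Frobenius split compatibly with all these divisors.

If $\ell(w)\ge2$, then $w$ covers two distinct elements $w_1,w_2$ in the Bruhat order. By Proposition \ref{birk}(a), $\calB^w$ is a component of $\calB^{w_1}\cap\calB^{w_2}$. By \cite[1.2.1]{BK} and induction, the preimage of every $\calB^w$ is compatibly split.

\emph{Step 2: vanishing.} Return to level $\ff$. By \cite[1.1.8]{BK}, the splitting descends to $X_v$. It is compatible with the Schubert subvarieties and with the $X_v^w$. For large $v$ we have $\Mloc_k\subset X_v$. By Proposition \ref{birk}(c), $b^*\calI_{\calB^w}$ is then the ideal of $\Mloc_k\cap X_v^w$ in $\Mloc_k$. So both vanishing statements follow from \cite[1.2.8]{BK}.

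\emph{Step 3: generation.} Let $P=\uG_\ff(k[[u]])$. Choose a $P$-stable Schubert variety $X_{v'}$ in the neutral component, so large that
\[
\mathcal X=\{(gP,hP):\ gP\in X_v,\ g^{-1}hP\in X_{v'}\}
\]
contains $X_v\times X_v$. The variety $\mathcal X$ is a locally trivial fibration over $X_v$ with fiber $X_{v'}$, so it is normal. It is resolved by the Demazure variety of the concatenation of reduced words for $v$ and $v'$.

By Step 1, $\mathcal X$ is split compatibly with the diagonal $\Delta\simeq X_v$ and with the reduced subschemes
\[
A_1={\rm pr}_1^{-1}(\partial X_v),\qquad A_2={\rm pr}_2^{-1}b^{-1}(\calB^w).
\]
For $A\in\{A_1,A_2\}$ and $i,j\ge1$, we get $H^1(\calI_{A\cup\Delta}\otimes(\calL^i\boxtimes\calL^j))=0$, and $A\cap\Delta$ is reduced. So every section of $\calL^{i+j}$ on $\Delta$ which vanishes on $A\cap\Delta$ lifts to a section on $\mathcal X$ which vanishes on $A$. Restrict this lift to $X_v\times X_v$. We find that
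\[
H^0(X_v,\calI\otimes\calL)\otimes H^0(X_v,\calL^j)\longrightarrow H^0(X_v,\calI\otimes\calL^{j+1})
\]
is surjective for all $j\ge1$, both for $\calI=\calJ_v$ and for $\calI=b^*\calI_{\calB^w}$. Taking $j$ large shows that $\calI\otimes\calL$ is globally generated on $X_v$. In the second case, restrict to $\Mloc_k$.
\end{proof}

\begin{Lemma}\label{goodY}
The sheaf $\calI_{Y^w}\otimes\calL_Y$ on $Y_k$ is good.
\end{Lemma}
\begin{proof}
Let $\M'\subset\Gr_k\times\bA^1_k$ be the closure of $\{(\rho'(\tau)y,\tau):y\in Y_k\}$. Let $y\in Y_w(k)$ and $g\in U$. The point $g\cdot\rho'(\tau)y$ lies in $\rho'(\tau)Y_k$, and it tends to $gw$ by Lemma \ref{limit}. So the fiber of $\M'$ at $0$ contains $\Mloc_k$. Both schemes have Hilbert polynomial $\chi(Y_k,\calL_Y^j)$, so they are equal.

Every fiber of $\M'\to\bA^1$ is thus flat over $\calB$. By the fiberwise criterion, $\M'\to\calB\times\bA^1$ is flat. Hence $b^*\calI_{\calB^w}\otimes\calL$ is flat over $\bA^1$. It is good at $0$ by Lemma \ref{good}, so it is good at some $\tau\ne0$. There, $\rho'(\tau)$ identifies it with $\calI_{Y^w}\otimes\calL_Y$.
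\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemmas \ref{filt}, \ref{good} and \ref{goodY}, the sheaf $\calI_{Z_0}\otimes(\calL_Y\boxtimes\calL)$ on $Y_k\times\Mloc_k$ is good. By Theorem \ref{degen}, the same holds with $Z_\sigma$ in place of $Z_0$, for some $\sigma\neq0$.

We have $\rho'(\sigma)^*\calL\simeq\calL$ on every Schubert variety, because $H^1(X_v,\calO)=0$. So $\calI_Z\otimes(\calL_Y\boxtimes\calL)$ is good. The sheaf $\calI_\M$ is flat over $O$, with special fiber $\calI_Z$. It follows that $\calI_\M\otimes(\calL_Y\boxtimes\calL)$ is globally generated. By (\ref{zero}), $\Mspl=\M$. The other assertions are in Theorem \ref{degen}.
\end{proof}

\section{Applications}

\subsection{Geometry of the special fiber}
\begin{proof}[Proof of Proposition \ref{propC}]
First take $x=x'\in\fa$, with $\ff$ arbitrary. Then $z_y=w$ for $y\in Y_w$, and $U$ acts trivially on $Y_k$. So $Z\supset Z_0$, and comparing Hilbert polynomials gives $Z=Z_0$.

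The fiber of $\M\to\Mloc_O$ over $w$ is therefore $Y^w$, as a set. This map is proper and birational with normal target, so $Y^w$ is connected. Being normal, $Y^w$ is irreducible. Part (b) now follows from Proposition \ref{birk}(a), with
\[
X_{v,w}=Y_w\times C_v .
\]

For (a), let $x$ be arbitrary, and let $\ff_x$ be the facet containing it. Let $\xi$ be a $W_x$-orbit which meets $\Adm$, and let $w_\xi$ be its minimal element. The set $\bigcup_{w\in\xi}Y_w$ lies between $Y_{w_\xi}$ and $Y^{w_\xi}$, so it is irreducible.

This set maps to a single point of $\Bun(\ff,\ff_x)$, because $W_x$ has representatives in $\uG^-_{\ff_x}(k[u^{-1}])$. On the preimage in $Y_k$ of the residual gerbe of that point, the bundle is fppf locally isomorphic to $b(\dot w_\xi)$. By Lemma \ref{limit} and descent, $y\mapsto z_y$ is a morphism there. Hence the closure
\[
Z^\xi=\overline{\sI\cdot\{(y,z_y):\ y\in Y_w,\ w\in\xi\}}\ \subset Z
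\]
is irreducible.

By (\ref{curve}), the flat limit of $Z^\xi$ under $1\times\rho'$ contains $Y^w\times X_w$ for all $w\in\xi\cap\Adm$. So $\dim Z^\xi=d$. Moreover, the flat limit of $\bigcup_\xi Z^\xi$ is all of $Z_0$, so $\bigcup_\xi Z^\xi=Z$ by Hilbert polynomials.

It remains to see that the $Z^\xi$ are distinct. The group $P_x=\uG_{\ff_x}(k[[u]])$ contains $\sI$ and $K_x$. By Lemma \ref{limit}, the generic point of $Z^\xi$ maps into $P_xw_\xi\subset\Fl$. These $P_x$-orbits are distinct for distinct $\xi$.
\end{proof}

In the $\pi$-modular case there are $\lfloor s/2\rfloor+1$ orbits. They correspond to the components $\overline{X_{h,h}}$ of \cite{BZZ}, where $0\le h\le s$ and $h\equiv s\bmod2$.

\begin{Remark}
The theorem also gives models for wildly ramified Weil restrictions. Work over $\breve F$, and let $G={\rm Res}_{F'/\breve F}\,G'$ with $G'$ as in Theorem \ref{thmB}. Levin's local model \cite{Le} parametrizes modifications of a $\uG_\ff$-torsor at the conjugates $\varpi_1,\dots,\varpi_c$ of a uniformizer of $F'$. Each $\varpi_j$ gives a splitting model $\Mspl_j$.

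As in \cite{PR2}, form their twisted product by performing the modifications one after the other. It maps to Levin's model, and it is locally isomorphic to $\prod_j\Mspl_j$ in the smooth topology. So it is flat and Cohen-Macaulay with reduced special fiber, and hence normal. For $G'={\rm GL}_n$ and $x$ a vertex we have $\Mspl_j=\Mloc_j$, and we recover the splitting models of \cite{PR2}.
\end{Remark}

\subsection{Comparison with the Pappas-Rapoport model}
\begin{proof}[Proof of Proposition \ref{propD}]
The model in question is the closure $\M^{\rm PR}$ of the generic fiber $\bP^2_{K_1}$ in
\[
\Mloc\times\bP(\Lambda_{-1})\times\bP(\Lambda_0)\times\bP(\Lambda_1).
\]
Write the generic line as the span of $\eta=e_1+ye_2+ze_3$. Put $Q=y^2+2z$, and let $\Pi=\pi\otimes1$. Over the function field,
\[
\calF_0=\langle(\Pi+\pi)\eta\rangle\oplus(\Pi-\pi)\langle\eta-Qe_3,\ e_2-ye_3\rangle .
\]

Consider the monomial valuation on $K_1(y,z)$ with ${\rm val}(\pi)={\rm val}(z)=2$ and ${\rm val}(y)=1$. The residues $a$ of $z/\pi$ and $a'$ of $Q/2\pi$ are algebraically independent. At the center of this valuation, the line in $\Lambda_{-1}$ reduces to the span of $e_1+a\cdot\pi e_3$. Since $\calF_0$ contains $\eta+(Q/2\pi)(\Pi-\pi)e_3$, it reduces to
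\[
\langle\Pi e_1,\ \Pi e_2,\ e_1+a'\Pi e_3\rangle .
\]

So the residue field of the center contains $a$ and $a'$, and the center is a generic point of the special fiber of $\M^{\rm PR}$. Suppose that the special fiber were reduced there. Then the local ring would be a discrete valuation ring with uniformizer $\pi$, and it would equal the valuation ring. This contradicts ${\rm val}(\pi)=2\,{\rm val}(y)$.
\end{proof}

\end{document}
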